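\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathsf E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gh}{\widehat G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{Sparse Phase Retrieval with Fourier Sensing Vectors:\\ The Sharp Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how sparse a typical real signal must be for the magnitudes of its discrete Fourier transform to identify it, without masks, oversampling, or knowledge of the support. This is the uniqueness question of X-ray crystallography. For $k$-sparse signals on a periodic grid of $d$ points, Bendory and Edidin predicted uniqueness for almost all signals up to $k/d=1/2$. The classical arguments need a sparse autocorrelation and stop near $k=\sqrt d$.

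We prove that the threshold is $1/2$ on all periodic grids of bounded dimension, whatever their side lengths. If $k\le(1/2-\epsilon)d$, then for all but a vanishing fraction of supports, almost every signal is determined among all $k$-sparse signals up to sign, translation and reflection. Above the threshold, uniqueness fails for every support. We also show that, for $k$ up to a small constant fraction of $d$, only $O(k\log d)$ randomly chosen magnitudes are needed. Earlier guarantees for subsampled Fourier magnitudes were quadratic in $k$. Both results follow from deterministic conditions on the support. They concern identifiability and do not provide an efficient decoder.
\end{abstract}

\section{Introduction}

\subsection{Problem setting}

Let $G$ be a finite abelian group of order $d$, such as the grid $\mathbb Z_{d_1}\times\mathbb Z_{d_2}\times\mathbb Z_{d_3}$ of a crystal. Let $\Gh$ be its group of characters, written additively. A signal $x$ has values $x(g)$ and Fourier coefficients
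\[
x_\xi=d^{-1/2}\sum_{g\in G}x(g)\overline{\xi(g)},\qquad \xi\in\Gh .
\]
We want to recover a $k$-sparse signal $x^\star\in\R^G$ from the intensities
\begin{equation}\label{eq:model}
y_\xi=|x^\star_\xi|^2+z_\xi,\qquad \xi\in\Omega\subseteq\Gh,
\end{equation}
where $z$ is noise. This is compressive phase retrieval with sensing vectors dictated by diffraction. The case $\Omega=\Gh$ is the \emph{crystallographic} phase retrieval problem.

A \emph{motion} is a map $\gamma:g\mapsto\pm g+h$ of $G$. Motions act on signals and on sets. The real signals $\pm\gamma x$ have the same intensities as $x$, and we call them \emph{equivalent} to $x$. A set $S\subseteq G$ of size $k$ is \emph{identifiable from} $\Omega$ if the following holds for Lebesgue-almost every $x\in\R^S$: every real signal with at most $k$ nonzero entries, on any support, that has the same intensities as $x$ on $\Omega$ is equivalent to $x$.

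\paragraph{Assumptions}
Some supports must be excluded. Arithmetic progressions are one example \cite{BE}. A union of cosets of a subgroup is another, since all-pass filters supported on the subgroup preserve both $\R^S$ and the intensities. We measure such structure by the self-overlap
\[
\mu=\mu(S)=\frac1k\max\Big\{\max_{g\ne0}|S\cap(g+S)|,\ \max_{g}|S\cap(g-S)|\Big\}.
\]
Always $\mu\ge\max\{1/k,\,k/d\}$. Let $\tau$ be the number of solutions of $2g=0$ in $G$, which equals the number of solutions of $2\xi=0$ in $\Gh$. For a product of $D$ cyclic groups, $\tau\le2^D$. Our deterministic results use the following conditions. The first two refer to a sequence of pairs $(G,S)$ with $d\to\infty$.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*]
\item\label{A1} The overlap is nearly minimal: $\mu=k/d+o(1)$.
\item\label{A2} The support is Fourier uniform: $\max_{\xi\neq0}|\sum_{s\in S}\xi(s)|\le d^{1/2+o(1)}$.
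\item\label{A3} The overlap is small: $\tau\mu\le c_0$, where $c_0>0$ is a sufficiently small absolute constant.
\end{enumerate}

\paragraph{Notation}
We write $\R^S$ and $\C^S$ for the signals supported in $S$, and $P_S$ for the orthogonal projector onto them. The unit impulse at $s$ is $e_s$. A set $W\subseteq\Gh$ is \emph{symmetric} if $W=-W$. The Frobenius norm, nuclear norm and largest entry modulus of a matrix are $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$. \emph{Generic} means outside a proper algebraic subset. For complex signals define
\[
B(u,v)_\xi=\tfrac12(u_\xi v_{-\xi}+u_{-\xi}v_\xi),\qquad q(u)=B(u,u).
\]
For real signals $B(u,v)_\xi=\operatorname{Re}(u_\xi\overline{v_\xi})$ and $q(u)_\xi=|u_\xi|^2$. The values of $B$ are even functions on $\Gh$, and these form a space of dimension $(d+\tau)/2$. Restrictions to $\Omega$ are denoted by $B_\Omega$ and $q_\Omega$.

\subsection{Contributions}

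We answer two basic questions about \eqref{eq:model}, with no arithmetic restriction on $d$.
\begin{itemize}
\item \emph{How dense can the signal be?} Almost all supports of density at most $1/2-\epsilon$ are identifiable, and the constant $1/2$ is optimal.
\item \emph{How many intensities are needed?} Every support satisfying \ref{A3} is identifiable from $O(k\log d)$ random frequencies. This covers typical supports of size up to a constant multiple of $d$.
\end{itemize}

\subsection{Related work}

Bahmani and Romberg \cite{BR}, and independently Iwen, Viswanathan and Wang \cite{IVW}, recover sparse signals efficiently from $O(k\log\frac dk)$ intensities when the sensing vectors can be designed. Much less is known for Fourier sensing vectors. Moravec, Romberg and Baraniuk \cite{MRB} gave a sufficient number of random intensities that is quadratic in $k$. As recalled in \cite{BR}, their experiments suggest that about $k\log\frac dk$ are enough. The uniqueness condition of Ohlsson and Eldar \cite{OE} is also quadratic. The square appears because the autocorrelation of a $k$-sparse signal can have about $k^2$ nonzero entries.

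Ambiguities with complete data have been studied since Patterson \cite{Pat}. Uniqueness theorems for supports without repeated differences appear in \cite{RCLV,GR}, and such supports have $k=O(\sqrt d)$. Jaganathan, Oymak and Hassibi \cite{JOH} prove almost-everywhere uniqueness when the transform is oversampled by a factor of two. Their argument uses polynomial factorization, which is not available for periodic data.

Bendory and Edidin \cite{BE} conjectured generic uniqueness for $k\le d/2$ under a condition on the difference set of the support. They deduced from it the expectation that almost all $k$-sparse signals are determined when $k/d\le1/2$, and they listed a rigorous bound on $k$ as an open problem. Theorem \ref{thm:main} proves this almost-all prediction at every density below $1/2$. It does not address the support-by-support formulation. Edidin and Suresh \cite{ES} reached the threshold $1/2$ for signals that are sparse in a \emph{generic} basis, and they note that the standard basis is not generic. To our knowledge, no previous result establishes the threshold in the standard basis for general grids. Stability of the crystallographic problem is the subject of the recent preprint \cite{ZZ}. Our stability statement is only qualitative, and we make no comparison with the estimates there.

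Several of our tools come from other areas. The stresses in the proof of Theorem \ref{thm:dense} play the role that equilibrium stresses play in global rigidity \cite{Con,GHT,GTT}. Lemma \ref{lem:free} is a moment computation in the style of \cite{AF}, with a Gaussian product estimate of the kind found in \cite{Taq}. Lemma \ref{lem:design} is modelled on rank bounds for design matrices \cite{BDWY,DGOS} and uses operator scaling \cite{Gur}. Lemma \ref{lem:mult} uses the conformal barycenter \cite{DE}, and Lemma \ref{lem:rank} uses a variant of the isotropic position of \cite{Bar,For}. Deducing uniqueness from nondegeneracy at the next rank, as we do for Theorem \ref{thm:sparse}, has an analogue for secant varieties \cite{MM}.

\section{Main Results}

\subsection{Estimator}

Given a bound $R\ge\|x^\star\|_2$, consider the sparsity-constrained least squares estimator
\begin{equation}\label{eq:est}
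\widehat x\in\argmin\big\{\|q_\Omega(x)-y\|_2:\ x\in\R^G\text{ is $k$-sparse},\ \|x\|_2\le R\big\}.
\end{equation}
Without noise, identifiability guarantees that \eqref{eq:est} returns a signal equivalent to $x^\star$ for almost every $x^\star$. The program is not convex, and we do not claim that it can be solved in polynomial time.

\subsection{Uniqueness and accuracy guarantees}

\begin{thm}\label{thm:main}
Fix $D\ge1$ and $\epsilon>0$, and let $G$ be a product of at most $D$ cyclic groups.
\begin{enumerate}[label=(\roman*)]
\item If $1\le k\le(1/2-\epsilon)d$, then a uniformly random $k$-subset of $G$ is identifiable from $\Gh$ with probability $1-o(1)$ as $d\to\infty$, uniformly in $G$ and $k$.
\item If $k>(d+\tau)/2$, then no $k$-subset is identifiable.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} follows from two deterministic statements. The first reaches the threshold.

\begin{thm}\label{thm:dense}
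Consider a sequence of pairs $(G,S)$ with $d\to\infty$, $\tau$ bounded and $k/d\to\rho\in(0,1/2)$. If \ref{A1} and \ref{A2} hold, then $S$ is identifiable from $\Gh$ for all large $d$.
\end{thm}

The second covers low densities and allows subsampling.

\begin{thm}\label{thm:sparse}
There are absolute constants $c_1,C_1>0$ with the following property. Let $S$ satisfy \ref{A3}, and let $\Omega$ consist of
\[
n\ge C_1k\log d
\]
independent uniform samples from $\Gh$. Then $S$ is identifiable from $\Omega$ with probability at least $1-e^{-c_1n/k}$. In particular, $S$ is identifiable from $\Gh$.
\end{thm}

Both proofs start from the same observation. If uniqueness fails on a set of positive measure, then a competing signal $\phi(x)$ can be chosen to depend smoothly on $x$, and the identity $q(\phi(x))=q(x)$ can be differentiated. At low density, three derivatives force $\phi$ to be linear. Near the threshold, two derivatives give about $d/2-k$ linear relations among quadratic forms of rank at most four. We show that these relations have small, evenly spread coefficients. This forces $\phi'(x)$ to agree with a signed motion up to rank $o(d)$, and a dimension count removes the remaining error.

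Identifiability also gives an error bound that is linear in the noise.

\begin{cor}
Let $S$ be identifiable from $\Omega$. For almost every $x^\star\in\R^S$ there is a finite $C=C(x^\star,\Omega,R)$ such that, for every $z$, each solution of \eqref{eq:est} obeys
$\min_{\pm,\gamma}\|\widehat x\pm\gamma x^\star\|_2\le C\|z\|_2$.
\end{cor}

\begin{proof}
Almost every $x^\star$ has support exactly $S$, is determined up to equivalence, and is a point where the derivative of $q_\Omega$ on $\R^S$ has maximal rank. This rank is $k$, since otherwise the fiber through $x^\star$ would contain a curve. A $k$-sparse signal close to $\pm\gamma x^\star$ has support $\gamma S$. Hence $\min_{\pm,\gamma}\|x\pm\gamma x^\star\|_2\le C'\|q_\Omega(x)-q_\Omega(x^\star)\|_2$ for feasible $x$ near these points. By compactness the inequality extends to all feasible $x$ with a larger $C'$. Finally, optimality gives $\|q_\Omega(\widehat x)-q_\Omega(x^\star)\|_2\le2\|z\|_2$.
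\end{proof}

\section{Proofs}

We use three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The signals supported in $E\subseteq G$ whose Fourier support lies in $W$ form a space of dimension at most $|E||W|/d$. Indeed, this number is the trace of the product of the two projectors.
\item\label{F2} A nonzero positive semidefinite matrix $\Gamma$ has rank at least $(\tr\Gamma)^2/\|\Gamma\|_F^2$.
\item\label{F3} If $M$ has maximal rank in a linear space of matrices, then every $M'$ in that space maps $\ker M$ into the range of $M$. Otherwise $M+tM'$ would have larger rank for small $t\neq0$.
\end{enumerate}
A \emph{monomial map} is a linear map of the form $(Vu)_\xi=c_\xi u_{\pi\xi}$, where $\pi$ fixes or swaps each pair $\{\xi,-\xi\}$. It is a \emph{multiplier} if $\pi$ is the identity, and it is \emph{real} if $c_{-\xi}=\overline{c_\xi}$. Motions are real monomial maps. The lemmas are stated and proved after the three theorems.

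\begin{proof}[Proof of Theorem \ref{thm:main}]
For (ii), the map $q$ sends $\R^S$ into a space of dimension $(d+\tau)/2<k$. By the constant rank theorem, the fiber through a generic point is infinite.

For (i), put $\mu_0=c_02^{-D}$ and let $k_0=k_0(D)$ be large. By passing to subsequences, it suffices to treat three cases.

\emph{Case 1: $k/d\to\rho\in(0,1/2)$.} Include each point in $S$ independently with probability $k/d$. Each overlap in the definition of $\mu$ has mean at most $k^2/d+\tau$, and each sum in \ref{A2} has mean zero. One point changes any of these by at most $2$. By the bounded differences inequality, all of them are within $O(\sqrt{d\log d})$ of their means with probability $1-O(d^{-2})$. The event $|S|=k$ has probability at least $1/(d+1)$. So \ref{A1} and \ref{A2} hold for a uniform $k$-subset with probability $1-o(1)$, and Theorem \ref{thm:dense} applies.

\emph{Case 2: $k_0\le k\le\mu_0d/(8e)$.} A nonzero translation or a reflection $\gamma$ has at most $\tau$ fixed points. If $|S\cap\gamma S|>\mu_0k$, a greedy choice finds at least $(\mu_0k-\tau)/3$ disjoint two-point sets $\{s,\gamma s\}$ in $S$. This number is at least $j=\lceil\mu_0k/4\rceil\ge2$. Hence the probability that $\mu>\mu_0$ is at most
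\[
2d\binom dj\Big(\frac kd\Big)^{2j}\le2d\Big(\frac{4ek}{\mu_0d}\Big)^{j}\le2d\Big(\frac{4ek}{\mu_0d}\Big)^22^{2-j}=O_D(1/d),
\]
and Theorem \ref{thm:sparse} applies.

\emph{Case 3: $k<k_0$.} This is the familiar collision-free situation. With probability $1-o(1)$ there is no nontrivial integer relation $\sum_{s\in S}n_ss=0$ with $\sum|n_s|\le6$. If $x$ has support exactly $S$, its autocorrelation then has $k(k-1)+1$ nonzero entries. So a competitor $\tilde x$ has a support $T$ with $|T|=k$ and $T-T=S-S$. Translate so that $0\in T$, and write each other element of $T$ as $s-s'$. Two such elements differ by an element of $S-S$, so they share their first term or their second term. It follows that all share the first term or all share the second. After a motion, $T=S$. Then $\tilde x(s)\tilde x(s')=x(s)x(s')$ for $s\ne s'$, and $\|\tilde x\|_2=\|x\|_2$. Thus $\tilde x=\pm x$, up to a reflection when $k=2$.
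\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Suppose that $S$ is not identifiable along a subsequence. Put $\sigma=1/2-\rho$ and $L=\C^S$. Call a subspace of $L$ \emph{large} if its codimension is $o(d)$.

\emph{Step 1: a holomorphic family of competitors.}
There are finitely many supports, and a subset of $\R^S$ of positive measure is Zariski dense in $L$. So for some $T$ with $|T|=k$, the variety
\[
\{(x,\tilde x)\in\C^S\times\C^T:\ q(x)=q(\tilde x)\}
\]
has an irreducible component $\mathcal Z$ that projects dominantly to $L$ and lies in none of the subspaces $\tilde x=\pm\gamma x$. Remove from $\mathcal Z$ its singular points and the critical points of the projection. Remove also the zeros of each function $(\pm\gamma\tilde x-x)_\xi$ that does not vanish identically on $\mathcal Z$. What remains is a nonempty Zariski open subset of $\mathcal Z$, so its projection contains almost every real point.

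Fix a remaining point $(x,\tilde x)$ such that $x$ is real, all $x_\xi$ are nonzero, and the conclusion of Lemma \ref{lem:free} holds for $x$. Let $\phi$ be a holomorphic map near $x$ with graph in $\mathcal Z$ and $\phi(x)=\tilde x$. Put $A=\phi'(x):L\to\C^T$. Differentiating $q\circ\phi=q$ once and twice gives, for $u,v\in L$,
\begin{align}
B(\tilde x,Av)&=B(x,v),\label{eq:first}\\
B(Au,Av)-B(u,v)&=-B(\tilde x,\phi''(x)(u,v)).\label{eq:second}
\end{align}

\emph{Step 2: $A$ preserves $q$ on a large subspace.}
Call an even function $\lambda$ on $\Gh$ a \emph{stress} if it is orthogonal to $B(\tilde x,\C^T)$ in the Hermitian inner product. The stresses form a space of dimension at least $d/2-k$. By \eqref{eq:first}, a stress satisfies $\sum_\xi\overline{\lambda_\xi x_\xi}\,v_\xi=0$ for all $v\in L$. So the signal with Fourier coefficients $\lambda_\xi x_\xi$ is orthogonal to $L$. Since $\lambda$ is even, this signal is also fixed by the operator $U$ of Lemma \ref{lem:free}. The projector $\Theta$ onto all such signals therefore has the following form in the Fourier basis:
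\[
\Theta=\sigma(I+U)+E+E',\qquad\|E\|_\infty\le\kappa,\quad\|E'\|_F^2\le\kappa d,\quad\kappa=o(1).
\]

At most $\kappa^{1/2}d$ entries of $E'$ exceed $\kappa^{1/4}$ in modulus. Call a pair $\{\xi,-\xi\}$ bad if it contains a row or column index of such an entry, or if $\xi=-\xi$. There are $o(d)$ bad pairs. Let $H$ contain one element of each other pair. The $H\times H$ block of $U$ is zero, so the $H\times H$ block of $\Theta$ is entrywise $\sigma I+o(1)$.

Define $Z_\xi(u,v)=B(Au,Av)_\xi-B(u,v)_\xi$. This is a symmetric bilinear form of rank at most $4$, and $Z_{-\xi}=Z_\xi$. By \eqref{eq:second}, $\sum_\xi\overline{\lambda_\xi}Z_\xi=0$ for every stress. Restrict to the large subspace on which $v_{\pm\xi}=(Av)_{\pm\xi}=0$ for all bad pairs. The forms of the bad pairs vanish there. Using the stress $\lambda_\xi=\Theta_{\xi\eta}/x_\xi$, we obtain
\[
\sum_{\xi\in H}\overline{\Theta_{\xi\eta}}\;\big(Z_\xi/\overline{x_\xi}\big)=0\qquad(\eta\in H).
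\]
Thus each form $Z_\eta/\overline{x_\eta}$ is a combination of the others, with coefficients that are uniformly $o(1)$. By Lemma \ref{lem:design}, all these forms vanish on a large subspace $L'$. That is, $q(Av)=q(v)$ for $v\in L'$.

\emph{Step 3: $A$ is a signed motion on a large subspace.}
Let $P'$ be the projector onto $L'$. If $v_\xi=0$ for all $v\in L'$, then $\xi$ contributes $k/d$ to the trace of the positive semidefinite matrix $P_S-P'$. This trace is $o(d)$, so there are only $o(d)$ such frequencies. For a pair containing none of them, apply unique factorization to the identity $(Av)_\xi(Av)_{-\xi}=v_\xi v_{-\xi}$ on $L'$. It gives
\[
(Av)_\xi=c_\xi v_{\pi\xi},\qquad c_\xi c_{-\xi}=1,
\]
where $\pi$ fixes or swaps the pair. We may \emph{discard} any $o(d)$ pairs. This means that we shrink $L'$ so that $v_{\pm\xi}=(Av)_{\pm\xi}=0$ on them, and set $c_\xi=1$ and $\pi\xi=\xi$ there. After discarding the exceptional pairs, $A$ agrees on $L'$ with an invertible monomial map $V$.

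Let $\overline V$ be the map $v\mapsto\overline{V\overline v}$, where the bars conjugate the values of a signal. It is monomial, with the same $\pi$ and coefficients $\overline{c_{-\xi}}=1/\overline{c_\xi}$. Both $VL'$ and $\overline V\,\overline{L'}$ have codimension $o(d)$ in $\C^T$. Hence $\overline V^{-1}V$ maps a large subspace into $L$. This operator is the multiplier with values $|c_{\pi\xi}|^2$. By Lemma \ref{lem:mult}, $|c_\xi|$ is constant outside $o(d)$ frequencies. The constant is $1$ because $c_\xi c_{-\xi}=1$. After discarding the exceptions, $V$ is real and unitary, and
\[
\|(I-P_T)VP_S\|_F^2\le\dim L/L'=o(d).
\]

Apply Lemma \ref{lem:support}, with $\sigma/2$ in place of $\sigma$. After composing $\phi$ with a motion, we have $|S\cup T|=k+o(d)$, and $\pi$ moves only $o(d)$ frequencies. The multiplier with values $c_\xi$ therefore maps a large subspace into $L$. By Lemma \ref{lem:mult} again, $c_\xi$ is constant outside $o(d)$ frequencies, and the constant must be $\pm1$. After changing the sign of $\phi$ if necessary, $Av=v$ on a large subspace.

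\emph{Step 4: removing the error.}
Put $u=\tilde x-x$, which is nonzero by Step 1. Let $W\neq\emptyset$ be the set of $\xi$ with $(u_\xi,u_{-\xi})\ne(0,0)$. By \eqref{eq:first},
\begin{equation}\label{eq:error}
B(u,v)=-B(\tilde x,Av-v)\qquad(v\in L).
\end{equation}
In particular, $\dim B(u,L)=o(d)$.

We next bound this dimension from below. Let $W'\subseteq W$ be symmetric with $|W'|=\delta d>0$. The Fourier projector onto $W'$ is convolution with a kernel $w$ satisfying $w(0)=\|w\|_2^2=\delta$. Its compression to $L$ has trace $k\delta$ and squared Frobenius norm at most $k\delta^2+\mu k\delta$. By \ref{F2}, the restrictions $(v_\xi)_{\xi\in W'}$ of signals $v\in L$ form a space of dimension at least $k\delta/(\delta+\mu)$. On $\C^{W'}$, the map $v\mapsto B_{W'}(u,v)$ has a kernel of dimension at most $|W'|/2$. Therefore
\begin{equation}\label{eq:lower}
\dim B(u,L)\ge\Big(\frac{k/d}{\mu+\delta}-\frac12\Big)|W'| .
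\end{equation}
By \ref{A1}, the factor in parentheses is at least $1/6-o(1)$ when $\delta\le\rho/2$. Since the left side is $o(d)$, we must have $|W|=o(d)$. Taking $W'=W$ now gives $\dim B(u,L)\ge(1/2-o(1))|W|$.

By the choice of the point in Step 1, the Fourier support of $\phi(x')-x'$ lies in $W$ for all $x'$ near $x$. Hence each $Av-v$ is supported in $S\cup T$ and has Fourier support in $W$. By \eqref{eq:error} and \ref{F1},
\[
\dim B(u,L)\le|S\cup T||W|/d=(\rho+o(1))|W|.
\]
As $\rho<1/2$ and $W\ne\emptyset$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Now put $L=\R^S$. Let $\Omega_1$ consist of the first $\lfloor n/2\rfloor$ samples and $\Omega_2$ of the rest. Write $B_1$ and $q_1$ for the restrictions to $\Omega_1$.

\emph{Step 1: the first half of the samples.}
Fix $(x,v)$ and $\cT$ as in Lemma \ref{lem:two}. Let $m_t$ be the dimension of the subspace of $\cT$ that vanishes at the first $t$ samples. By that lemma, the support of this subspace has at least $m_td/(4k)$ elements. A new sample in this support lowers the dimension, so $\E m_{t+1}\le(1-\frac1{4k})\E m_t$. Except with probability $2ke^{-\lfloor n/2\rfloor/(4k)}$, restriction to $\Omega_1$ is therefore injective on $\cT$. Assume that it is.

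The map $(u,w)\mapsto B_1(x,u)+B_1(v,w)$ on $L^2$ then has rank $2k-1$ for one pair $(x,v)$, and hence for generic pairs. Its kernel is spanned by $(v,-x)$. So for generic $x$ the map $B_1(x,\cdot)$ is injective on $L$, and for generic $v$ given $x$,
\begin{equation}\label{eq:rigid}
w\in L,\quad B_1(v,w)\in B_1(x,L)\quad\Longrightarrow\quad w\in\R x .
\end{equation}

\emph{Step 2: competitors depend linearly on the signal.}
Suppose that $S$ is not identifiable from $\Omega$. A semialgebraic set admits a semialgebraic section over its projection, and a semialgebraic map on an open set is smooth on a dense open subset \cite{BCR}. So there are a $k$-set $T$ and a smooth map $\phi$ from an open ball of generic points of $L$ to $\R^T$, such that $q_\Omega\circ\phi=q_\Omega$ and $\phi(x)$ is never equivalent to $x$. Differentiating three times at $x$ gives
\begin{gather*}
B_1(\phi,\phi'v)=B_1(x,v),\qquad B_1(\phi'v,\phi'w)+B_1(\phi,\phi''(v,w))=B_1(v,w),\\
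3B_1(\phi'v,\phi''(v,v))+B_1(\phi,\phi'''(v,v,v))=0 .
\end{gather*}
The first identity shows that $\phi':L\to\R^T$ is injective, hence bijective. It also shows that $B_1(\phi,\cdot)$ maps $\R^T$ bijectively onto $B_1(x,L)$. Since $B_1(\phi,\phi'x)=q_1(x)=B_1(\phi,\phi)$, we get $\phi'x=\phi$.

Take $w=(\phi')^{-1}\phi''(v,v)$. The second and third identities give $B_1(v,w)\in B_1(x,L)$. By \eqref{eq:rigid}, $w\in\R x$ for generic $v$, and so for all $v$. Thus $\phi''(u,v)=\omega(u,v)\phi$ for a bilinear form $\omega$ that depends smoothly on $x$. Differentiate this in a direction $w$ and use the symmetry of $\phi'''$. We obtain $\omega(u,v)w-\omega(u,w)v\in\R x$ for all $u,v,w\in L$. Since $k\ge3$, this forces $\omega=0$. So $\phi'$ is constant, and $\phi=\phi'x$ is linear.

\emph{Step 3: at most one candidate for each support.}
Call a linear isomorphism $\phi:L\to\R^T$ with $q_1\circ\phi=q_1$ a \emph{candidate}. If $\phi_1,\phi_2$ are candidates for the same $T$, then $\psi=\phi_1^{-1}\phi_2$ preserves $B_1$. Hence $B_1(v,\psi x)=B_1(\psi^{-1}v,x)$, and \eqref{eq:rigid} gives $\psi x\in\R x$ for generic $x$. Thus $\psi=\pm I$. If $T=\gamma S$, the only candidates are $\pm\gamma$. It remains to show that $\Omega_2$ rules out the candidates of all $T$ with
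\[
j(T)=\min_\gamma|S\setminus\gamma T|\ge1 .
\]

\emph{Step 4: the second half of the samples.}
Let $\phi$ be a candidate for $T$. Let $W$ be the set of frequencies at which $|(\phi u)_\xi|=|u_\xi|$ fails for some $u\in L$. Put $\epsilon=|W|/d$, and let $\Pi$ be the Fourier projector onto the complement of $W$. Two real-linear maps into $\C$ with the same pointwise modulus differ by a rotation or a reflection. Hence $\Pi\phi$ agrees on $L$ with a real monomial map $V$ that has $|c_\xi|=1$ off $W$ and $c_\xi=0$ on $W$.

Let $P'$ be the projector onto $\Pi\R^T$. Then $VP_SV^*\preceq P'$, and $P'e_t=\Pi e_t$ for $t\in T$. Therefore
\[
\|(I-P_T)VP_S\|_F^2\le\tr\big((I-P_T)P'\big)\le k-(1-\epsilon)k=\epsilon k .
\]
Lemma \ref{lem:support} with $\sigma=1/4$ gives $\epsilon\ge c'j(T)/k$ for an absolute $c'>0$. If $\epsilon$ is too large for that lemma, the same bound holds because $j(T)\le k$.

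The candidates depend only on $\Omega_1$. At most $2d\cdot d^{2j}\le d^{4j}$ sets have $j(T)=j$. So the probability that $\Omega_2$ misses the set $W$ of some candidate with $j(T)\geq1$ is at most $\sum_{j\ge1}d^{4j}e^{-c'jn/(2k)}$. For $C_1$ large, this and the failure probability of Step 1 add up to at most $e^{-c_1n/k}$.
\end{proof}

\begin{lem}[Stresses are spread out]\label{lem:free}
Assume the hypotheses of Theorem \ref{thm:dense} and put $\sigma=1/2-\rho$. Let $x$ be a standard Gaussian vector in $\R^S$. Define $\psi_\xi=x_\xi/\overline{x_\xi}$ and the unitary involution $(Uv)_\xi=\psi_\xi v_{-\xi}$. There is a sequence $\kappa\to0$ such that the following holds with probability $1-o(1)$. Every orthogonal projector $\Theta$ with $U\Theta=\Theta$, $P_S\Theta=0$ and rank at least $d/2-k$ can be written in the Fourier basis as
\[
\Theta=\sigma(I+U)+E+E',\qquad\|E\|_\infty\le\kappa,\qquad\|E'\|_F^2\le\kappa d .
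\]
\end{lem}

\begin{proof}
Work in the Fourier basis, and put $F=P_S-(k/d)I$. By \ref{A2}, $\|F\|_\infty\le\theta$ for some $\theta=d^{-1/2+o(1)}$. We first show that, for fixed $m$,
\begin{equation}\label{eq:phases}
\sum_{\xi_1,\dots,\xi_m}\big|\E\,\psi_{\xi_1}\cdots\psi_{\xi_m}\big|\le d^{m/2+o(1)} .
\end{equation}
The $\tau$ frequencies with $\xi=-\xi$ have $\psi_\xi=1$. Suppose that the other entries of a tuple meet $r$ pairs $\{\xi,-\xi\}$, and that $r_1$ of these pairs are met exactly once. There are $O(d^r)$ such tuples, and $r\le(m+r_1)/2$. So it suffices to bound the expectation by $O(\theta^{r_1})$. This is trivial if $r_1=0$.

Choose a frequency in each pair. Let $\zeta\in\R^{2r}$ list the real and imaginary parts of the corresponding numbers $\sqrt{2d/k}\,x_\xi$. Since $\E x_\xi\overline{x_\eta}=(P_S)_{\xi\eta}$, the covariance of $\zeta$ is $I+O(\theta)$. Its density with respect to the standard Gaussian law is a bounded constant times $\exp(\zeta^{\mathsf T}\Delta\zeta)$, where $\Delta=O(\theta)$. Expand the exponential through order $r_1-1$. The remainder has integral $O(\theta^{r_1})$ in absolute value. Each monomial in the expansion has degree less than $2r_1$. It therefore has degree at most one in the two coordinates of some pair that is met once. In polar coordinates that pair contributes the factor $e^{\pm2i\vartheta}$, so the monomial integrates to zero. This proves \eqref{eq:phases}.

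Fix $\ell\ge0$. An entry of $F(UF)^\ell$ is a sum, over $\ell$ frequencies, of products of $\ell+1$ entries of $F$ and $\ell$ phases. As $\overline{\psi_\xi}=\psi_{-\xi}$, its sixth absolute moment is at most $\theta^{6(\ell+1)}d^{3\ell+o(1)}=d^{-3+o(1)}$ by \eqref{eq:phases}. A union bound over the $d^2$ entries shows that $\|F(UF)^\ell\|_\infty\to0$ in probability. Multiplication by $U$ on either side does not change this norm.

Put $Q=(I+U)/2$ and $X=Q(I-P_S)Q$. Using only $U^2=I$ and $P_S^2=P_S$, expand $X^j$ in alternating words in $U$ and $F$. The coefficients are polynomials in $k/d$. The words $I$ and $U$ have the same coefficient $\alpha_j(k/d)$, because $X^jU=X^j$ formally. All other words contain $F$. Hence, for fixed $j\geq1$,
\begin{equation}\label{eq:Xj}
\|X^j-\alpha_j(\rho)(I+U)\|_\infty\to0\quad\text{in probability}.
\end{equation}
By the definition of free independence, $\alpha_j(\rho)$ is the trace of $(p_1p_2p_1)^j$ for free projections $p_1,p_2$ of traces $1/2$ and $1-\rho$. As $j\to\infty$ it tends to the trace of $p_1\wedge p_2$. For free projections of traces $t_1,t_2$, the latter equals $\max\{0,t_1+t_2-1\}$ \cite[Section 3.6]{VDN}. Thus $\alpha_j(\rho)\to\sigma$.

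Finally, $X$ is a positive semidefinite contraction that fixes the range of $\Theta$. So $0\preceq X^j-\Theta\preceq I$. Since $\tr U=\tau$, \eqref{eq:Xj} gives
\[
\|X^j-\Theta\|_F^2\le\tr X^j-(d/2-k)=(\alpha_j(\rho)-\sigma+o(1))\,d .
\]
The lemma follows by letting $j$ grow sufficiently slowly with $d$.
\end{proof}

\begin{lem}[Forms with small relations]\label{lem:design}
Let $Z_1,\dots,Z_m$ be symmetric bilinear forms of rank at most $4$ on a finite-dimensional complex space. Suppose that $Z_i=\sum_{j\ne i}c_{ij}Z_j$ for every $i$, with $|c_{ij}|\le\delta$. Then all $Z_i$ restrict to zero on a common subspace of codimension at most $4\delta m$.
\end{lem}

\begin{proof}
Let $M=\sum t_iZ_i$ have the maximal rank $r$ in the span of the forms. By \ref{F3} and symmetry, every $Z_i$ restricts to zero on $\ker M$. So it suffices to show that $r\le4\delta m$, and we may assume $r>0$.

Restrict the forms to a complement of $\ker M$ and rescale them. This gives $r\times r$ matrices $Y_i$ of rank at most $4$ that satisfy the same relations and have $|\det\sum t_iY_i|=1$. The set of all tuples of complex matrices with these three properties is closed. Choose a tuple in it that minimizes $\sum\|Y_i\|_*$.

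Write $|Y|=(Y^*Y)^{1/2}$. For a traceless Hermitian $K$, the tuple $(e^{sK}Y_i)$ is also admissible. The derivative of $\|e^{sK}Y_i\|_*$ at $s=0$ is $\tr(K|Y_i^*|)$, as one sees from a compact singular value decomposition. Hence $\sum|Y_i^*|$ is a scalar matrix. The same argument applies on the right, so
\[
\sum_i|Y_i^*|=\sum_i|Y_i|=bI,\qquad br=\sum_i\|Y_i\|_*>0 .
\]
Expanding in singular vectors and using $2|\alpha\beta|\le|\alpha|^2+|\beta|^2$ gives
\[
2|\tr(Y_i^*Y_j)|\le\tr(|Y_i||Y_j|)+\tr(|Y_i^*||Y_j^*|).
\]
The matrices have at most $4m$ nonzero singular values in total. The Cauchy--Schwarz inequality and the relations now yield
\[
\frac{(br)^2}{4m}\le\sum_i\|Y_i\|_F^2\le\delta\sum_{i,j}|\tr(Y_i^*Y_j)|\le\delta b^2r .\qedhere
\]
\end{proof}

\begin{lem}[Almost invariant multipliers]\label{lem:mult}
Suppose that $\mu\le1/2$. Let $M$ be a multiplier whose values $M_\xi$ are all real or all of modulus one. If $M$ maps a subspace of codimension $r<k/2$ of $\C^S$ into $\C^S$, then $M_\xi$ is constant outside at most $rd/k$ frequencies.
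\end{lem}

\begin{proof}
Let $L'$ be that subspace. If $\gamma M+\delta$ is invertible, then $(\alpha M+\beta)(\gamma M+\delta)^{-1}$ maps the subspace $(\gamma M+\delta)L'$ of $\C^S$, again of codimension $r$, into $\C^S$. So the invariance hypothesis is preserved by M\"obius maps, and we may assume that the values are real.

For $\operatorname{Im}z>0$, consider the unitary multiplier $N=(M-z)(M-\bar z)^{-1}$. It is convolution with a unit vector $a$, and $a(0)$ is the mean of its values. We have
\begin{equation}\label{eq:gap}
r\ge\|(I-P_S)NP_S\|_F^2=\sum_g|a(g)|^2\,|(S+g)\setminus S|\ge\tfrac k2\big(1-|a(0)|^2\big).
\end{equation}
Suppose that each value of $M$ occurs fewer than $d/2$ times. Then the function $\sum_\xi\log(|M_\xi-z|^2/\operatorname{Im}z)$ tends to $+\infty$ at the boundary of the half-plane, including infinity. At a minimum, differentiation in $\bar z$ gives $a(0)=0$. This contradicts \eqref{eq:gap}.

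So some value occurs $pd$ times with $p\ge1/2$. As $z$ approaches that value vertically, $a(0)\to1-2p$. Then \eqref{eq:gap} gives $r\ge2kp(1-p)\ge k(1-p)$.
\end{proof}

\begin{lem}[Locating the support]\label{lem:support}
For every $\sigma\in(0,1/2)$ there are $c,C>0$ with the following property. Suppose that $k/d\le1/2-\sigma$, $\mu\le k/d+c$, $\tau\le ck$, $|T|=k$ and $0\le\epsilon\le c$. Let $V$ be a real monomial map whose coefficients have modulus one, except for at most $\epsilon d$ zeros. Suppose that $\|(I-P_T)VP_S\|_F^2\le\epsilon k$. Then, after replacing $(V,T)$ by $(\gamma V,\gamma T)$ for some motion $\gamma$,
\[
|S\setminus T|\le C\epsilon k,\qquad|\{\xi:\pi\xi\ne\xi,\ c_\xi\neq0\}|\le C\big(\epsilon+\sqrt{\tau/k}\big)d .
\]
\end{lem}

\begin{proof}
Separate the frequencies that $\pi$ fixes from those that it moves. This gives
\[
(Ve_s)(g)=a(g-s)+b(g+s),
\]
where $a,b$ are real and have disjoint Fourier supports. We have $1-\epsilon\le\|a\|_2^2+\|b\|_2^2\le1$, and the set in the second conclusion has $d\|b\|_2^2$ elements. After a reflection we may assume that $\alpha=\|a\|_2^2\ge(1-\epsilon)/2$.

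Put $a_s=a(\cdot-s)$ and $r(g)=|T\cap(S+g)|/k$. Then
$\alpha=\langle a_s,Ve_s\rangle\le\|P_Ta_s\|_2+\|(I-P_T)Ve_s\|_2$.
Taking the root mean square over $s\in S$ yields
\begin{equation}\label{eq:mass}
\sum_ga(g)^2r(g)\ge\alpha^2-2\sqrt\epsilon .
\end{equation}

Let $J=\{g:r(g)>(1-\sigma)/2\}$. The vectors $1_{S+g}-k/d$ have squared norm at most $k$ and pairwise inner products at most $ck$. For $g\in J$, their inner product with $1_T$ exceeds $\sigma k/2$. The Cauchy--Schwarz inequality for their sum gives $\sigma^2|J|^2/4\le|J|+c|J|^2$. Hence $|J|\le8/\sigma^2$ for small $c$. By \eqref{eq:mass},
\[
\sum_{g\in J}a(g)^2\ge\alpha\Big(\alpha-\frac{1-\sigma}2\Big)-2\sqrt\epsilon\ge\frac\sigma8 .
\]
After a translation we therefore have $|a(0)|\ge2\beta$, where $\beta=\sigma^{3/2}/16$.

The diagonal entries of $V$ satisfy
\begin{equation}\label{eq:diag}
\sum_{s\in S\setminus T}\big(a(0)+b(2s)\big)^2\le\epsilon k .
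\end{equation}
At most $\tau/\beta^2$ points $s$ have $|b(2s)|>\beta$. So $|S\setminus T|\le(\epsilon k+\tau)/\beta^2$.

Now put $V'=V-a(0)I$ and $\nu=\|a\|_2^2-a(0)^2+\|b\|_2^2$. Then
\begin{gather*}
\|V'P_S\|_F^2=k\nu-2a(0)\sum_{s\in S}b(2s)\ge k\nu-2\sqrt{k\tau},\\
\|P_SV'P_S\|_F^2\le2\mu k\nu,\qquad\|(I-P_S)V'P_S\|_F^2\le\epsilon k+|T\setminus S| .
\end{gather*}
Since $1-2\mu\ge\sigma$, these imply $\|b\|_2^2\le\nu\le C(\epsilon+\sqrt{\tau/k})$. For small $c$ this is less than $\beta^2$. Then no $s$ has $|b(2s)|>\beta$, and \eqref{eq:diag} gives $|S\setminus T|\le\epsilon k/\beta^2$.
\end{proof}

\begin{lem}[Two rank bounds]\label{lem:rank}
Suppose that $\tau\mu\le1/2000$. Let $L=\R^S$, and let $\Omega\subseteq\Gh$ be symmetric. For $u\in L$ put $W(u)=\{\xi\in\Omega:u_\xi\ne0\}$.
\begin{enumerate}[label=(\alph*)]
\item If $0<|W(u)|\le d/40$, then $\dim B_\Omega(u,L)>4k|W(u)|/d$.
\item If $K\subseteq L$ has dimension $3$ and $|W(u)|>d/40$ for all nonzero $u\in K$, then $B_\Omega(K,L)$ spans a space of dimension greater than $2k$.
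\end{enumerate}
\end{lem}

\begin{proof}
Let $m_\xi\ge0$ be even weights supported in $\Omega$. Let $u^1,\dots,u^h\in L$ satisfy $\sum_\xi m_\xi u^i_\xi\overline{u^j_\xi}=\delta_{ij}$. With respect to the weights $2dm_\xi$, the Gram matrix of the vectors $B(u^i,e_s)$, $s\in S$, is
\[
\Gamma_{(i,s),(j,t)}=\sum_\xi m_\xi u^i_\xi\overline{u^j_\xi}\,\xi(s-t)+\sum_\xi m_\xi u^i_\xi u^j_\xi\,\xi(s+t).
\]
Each nonzero difference $s-t$ and each sum $s+t$ occurs at most $\mu k$ times. Parseval's identity therefore gives
\begin{equation}\label{eq:gram}
\|\Gamma-I\|_F^2\le4\mu kd\sum_\xi w_\xi^2,\qquad w_\xi=m_\xi\sum_i|u^i_\xi|^2,\qquad\sum_\xi w_\xi=h .
\end{equation}

(a) Write $|W(u)|=\delta d$. If $4\delta k<1$, it is enough to note that $B_\Omega(u,u)\ne0$. So assume that $|W(u)|\ge d/(4k)$. Put $f(\xi)=\sum_{s\in S}\xi(s)$. Then
\[
\sum_\xi|f(\xi)|^4=d\sum_g|S\cap(S+g)|^2\le2d\mu k^3 .
\]
Hence at most $32\tau\mu d/k\le|W(u)|/2$ frequencies have $|f(2\xi)|>k/2$. Remove them from $W(u)$ to obtain a symmetric set $W'$. Take $h=1$ and $m_\xi=1/(|W'||u_\xi|^2)$ on $W'$. Then $\tr\Gamma\ge k/2$, and \eqref{eq:gram} gives $\|\Gamma\|_F^2\le2k+16\mu k/\delta$. By \ref{F2}, the rank of $\Gamma$ is at least $\delta k/(8\delta+64\mu)>4\delta k$.

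(b) Fix a basis of $K$, and let $E_\xi$ be the matrix of the form $u\mapsto|u_\xi|^2$. On positive definite $3\times3$ matrices consider
\[
\Phi(Y)=\log\det Y-\frac{120}d\sum_{\xi\in\Omega}\log\big(1+\tr(YE_\xi)\big).
\]
By compactness there is $b>0$ such that every unit vector $v$ has $v^{\mathsf T}E_\xi v\ge b$ for more than $d/40$ frequencies in $\Omega$. Applying this to a top eigenvector of $Y$ shows that $\Phi\to-\infty$ as $\|Y\|\to\infty$. The same holds when $Y$ stays bounded and $\det Y\to0$. So $\Phi$ has a maximizer, at which
\[
Y^{-1}=\sum_{\xi\in\Omega}m_\xi E_\xi,\qquad m_\xi=\frac{120}{d\,(1+\tr(YE_\xi))} .
\]
Changing the basis by $Y^{1/2}$ gives vectors $u^1,u^2,u^3$ as above, with $w_\xi=m_\xi\tr(YE_\xi)\le120/d$. By \eqref{eq:gram}, $\dim\ker\Gamma\le\|\Gamma-I\|_F^2\le1440\mu k<k$. So $\Gamma$ has rank greater than $2k$.
\end{proof}

\begin{lem}[Pairs of signals]\label{lem:two}
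Suppose that $\tau\mu\le1/2000$, and let $L=\R^S$. For generic $(x,v)\in L^2$, the space $\cT=B(x,L)+B(v,L)$ has dimension $2k-1$. Moreover, for each symmetric $W$, the subspace $\cT_W$ of its elements supported in $W$ has dimension at most $4k|W|/d$.
\end{lem}

\begin{proof}
For symmetric $\Omega$, define $J_\Omega(u,w)=B_\Omega(x,u)+B_\Omega(v,w)$ on $L^2$. For generic $(x,v)$ all these maps have maximal rank, so the numbers $\dim\cT_W$ do not depend on the pair. Choose a symmetric $W_0$ that maximizes $\dim\cT_W-4k|W|/d$. Comparison with the empty set gives
\begin{equation}\label{eq:W0}
\dim\cT_{W_0}\ge4k|W_0|/d,
\end{equation}
so $|W_0|\le d/2$. Let $\Omega$ be the complement of $W_0$, and let $\cT'$ be the restriction of $\cT$ to $\Omega$. For symmetric $W\subseteq\Omega$, maximality gives
\begin{equation}\label{eq:semistable}
\dim\cT'_W=\dim\cT_{W\cup W_0}-\dim\cT_{W_0}\le4k|W|/d .
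\end{equation}

Let $N\subseteq L$ consist of the signals with Fourier support in $W_0$. By \ref{F1}, $\dim N\le k|W_0|/d\le k/2$. As $k\ge1/\mu\geq2000$, generic $x,v$ are independent modulo $N$. Put
\[
K=\{u\in L:\ B_\Omega(u,L)\subseteq\cT'\}.
\]
This space contains $N$, $x$ and $v$. The elements of $B_\Omega(u,L)$ are supported in $W(u)$. So \eqref{eq:semistable} and Lemma \ref{lem:rank}(a) show that $|W(u)|>d/40$ for all $u\in K\setminus N$. Since $\dim\cT'\le2k$, Lemma \ref{lem:rank}(b) gives $\dim K/N\le2$. Hence
\[
K=N+\R x+\R v\ne L .
\]
The map $J_\Omega$ depends linearly on $(x,v)$ and has maximal rank. By \ref{F3}, $\ker J_\Omega\subseteq K^2$.

We claim that $q_\Omega(x)$, $B_\Omega(x,v)$ and $q_\Omega(v)$ are generically independent. If not, they are dependent for all pairs. Fix a generic pair. If $\dim B_\Omega(x,L)\ge2$, then $q_\Omega(x)$ and $B_\Omega(x,v')$ are independent for a dense set of $v'$. It follows that $q_\Omega(v')\in B_\Omega(x,L)$ for all $v'\in L$, and polarization gives $K=L$. If $\dim B_\Omega(x,L)=1$, then $K$ contains both $x$ and the complementary hyperplane $\ker B_\Omega(x,\cdot)$, so again $K=L$. Both cases are impossible, which proves the claim.

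It follows that $\ker J_\Omega=\R(v,-x)+N^2$. The space $\cT_{W_0}$ is the image of this kernel under $J_{\Gh}$, which annihilates $(v,-x)$. Thus $\dim\cT_{W_0}\le2\dim N\le2k|W_0|/d$. By \eqref{eq:W0}, $W_0$ is empty. Then $N=0$ and $\dim\cT=2k-1$, and \eqref{eq:semistable} is the second assertion.
\end{proof}

\end{document}
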